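\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Theorem \ref{main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}

\renewcommand{\qedsymbol}{$\blacktriangle$}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Qbb}{\mathbb{Q}}
\newcommand{\Mbb}{\mathbb{M}}
\newcommand{\on}{\mathbin{\upharpoonright}}
\newcommand{\lk}{{<}\kappa}
\newcommand{\tupof}[2]{\langle #1 \mid #2\rangle}
\newcommand{\setof}[2]{\{#1 \mid #2\}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\lh}{lh}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Add}{Add}

\title[Small universal families of graphs]{A short construction of small
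universal families of graphs at successors of singular cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cummings, D\v{z}amonja, Magidor, Morgan and Shelah showed that a supercompact
cardinal $\kappa$ can be made a singular strong limit of any prescribed
cofinality, with $2^\kappa$ large and with $\kappa^{++}$ graphs on $\kappa^+$
which jointly embed all the others.

We give a short proof of their theorem. The preparation is an iteration of
length $\kappa^{++}$ of one elementary poset, whose definition mentions neither
measures nor the final forcing. The measures are all found afterwards, using a
single master condition.
\end{abstract}

\maketitle

\section*{Introduction}

When $2^\kappa=\kappa^+$ there is a saturated, hence universal, graph on
$\kappa^+$. When $2^\kappa$ is larger one asks how many graphs on $\kappa^+$ it
takes to embed all the rest. For regular $\kappa$ this number can be kept small
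by iterating $\lk$-closed forcing \cite{Shelah,DS-models}. For a singular strong
limit $\kappa$ such iterations are not available, and the inequality
$2^\kappa>\kappa^+$ already requires large cardinals \cite{Gitik}.

D\v{z}amonja and Shelah \cite{DS} dealt with countable cofinality by iterating
while $\kappa$ is still supercompact and applying Prikry forcing at the end.
Cummings, D\v{z}amonja, Magidor, Morgan and Shelah \cite{CDMMS} replaced Prikry
forcing by Radin forcing and obtained the following result, which we reprove.

\begin{maintheorem}
In a ground model of GCH, let $\kappa$ be supercompact, let $\lambda<\kappa$ be
regular, and let $\Theta\ge\kappa^{+3}$ be a cardinal of cofinality at least
$\kappa^{++}$. Then some forcing extension preserves all cardinals $\ge\kappa$
and cofinally many below $\kappa$, and satisfies the following: $\kappa$ is a
strong limit of cofinality $\lambda$, $2^\kappa=2^{\kappa^+}=\Theta$, and some
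family of $\kappa^{++}$ graphs on $\kappa^+$ is universal.
\end{maintheorem}

GCH is not displayed in the statement in \cite{CDMMS}. The proof there begins
with the standard forcing of GCH over a supercompact cardinal, and counts
preservation of cardinals from the resulting model, as we do. Some such
convention is unavoidable, since $2^\kappa$ might otherwise exceed $\Theta$ at
the outset. We use only the consequences $2^\kappa=\kappa^+$ and
$\Theta^{\kappa^+}=\Theta$.

The iteration in \cite{CDMMS} has length $\Theta^+$. It guesses the eventual
measure sequence with a diamond, works at each stage with Radin names for graphs,
and is cut off at a suitable point of cofinality $\kappa^{++}$. Its chain
condition rests on a new preservation theorem.

The closest later work is by Po\'or and Shelah \cite{PS}. They saw that names for
graphs need not be anticipated. It is enough to have universality for colourings
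with $\kappa$ colours, together with measures which are sufficiently directed
under almost inclusion. We use this idea, and Lemma \ref{transfer} is a
reformulation of their transfer argument. To prepare the model they develop a
general frame for obtaining such measures, and adapt the construction of
\cite{Shelah} to fit it. This gives a single universal graph, a stronger
conclusion which we do not pursue.

Our simplification lies in the preparation.

\begin{itemize}
\item No measure is chosen or guessed during the iteration. At each stage, for
\emph{every} $\kappa^+$-sequence of subsets of $\kappa$, we add a set (possibly
empty) almost contained in all its terms. One master condition then arranges
that this set has measure one whenever all the terms do. We need no diamond, no
lottery sum and no truncation of a longer iteration.

\item A condition in an iterand is a triple of sets of size less than $\kappa$,
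and directed sets are bounded by their unions. One $\Delta$-system argument
therefore gives the chain condition of the whole iteration. We need neither the
stationary chain condition nor a preservation theorem for it.
\end{itemize}

Several other ingredients are borrowed. Embedding different structures along
different branches of a tree, and collecting a universal family from
$\kappa^{++}$ stages, come from \cite{DS,CDMMS}. Measures with strong directedness
properties have been built by iterating versions of Mathias forcing by Carlson
(unpublished; see \cite{BG}) and in \cite{GS,DS,BFFM}. Inserting $\kappa$ into
the stem of a master condition is a familiar step in such arguments; our version
is nearest to that of \cite{BFFM,HS}, where the measures are selected by lottery
along the iteration. The reflection argument in Proposition \ref{measures} is
Solovay's (see \cite{SRK}). Apart from textbook facts on iterated forcing and
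elementary embeddings, we quote only Laver's indestructibility theorem and the
basic properties of Magidor forcing.

In \S\ref{magidor} we recall Magidor forcing and prove the transfer lemma.
The iterand is defined in \S\ref{poset} and iterated in \S\ref{iteration}.
We find the measures in \S\ref{lifting} and prove the theorem in \S\ref{final}.
For analogues of the theorem at $\aleph_{\omega+1}$ and $\aleph_{\omega_1+1}$,
which we do not treat, see \cite{CDM,Davis}.

\subsection*{Notation}

We write $p\le q$ when $p$ is the stronger condition. A poset is
\emph{$\lk$-directed closed} if its directed subsets of size less than $\kappa$
have lower bounds. $\Add(\mu,\Theta)$ adds $\Theta$ Cohen subsets of $\mu$.
The length of a sequence $t$ is $\lh(t)$, and $f[X]$ is the pointwise image of
$X$. For a set $y$ of pairs, $y_i=\setof{x}{(i,x)\in y}$.

A family of graphs of size $\kappa^+$ is \emph{universal} if each graph on
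$\kappa^+$ is isomorphic to an induced subgraph of one of its members.
A \emph{colouring} of a set $X$ is a function $c:X\times X\to\kappa$.
An \emph{embedding} of $c$ into a colouring $e$ is an injection $f$ with
$e(f(x),f(x'))=c(x,x')$ for all $x,x'\in X$.

For subsets of a regular cardinal $\nu$, $A\subseteq^*B$ means
$|A\setminus B|<\nu$. A \emph{good measure} on $\nu$ is a normal measure $U$
which is a $P_{\nu^{++}}$-point: given $B_\zeta\in U$ for $\zeta<\nu^+$, there is
$A\in U$ with $A\subseteq^*B_\zeta$ for all $\zeta$. A sequence of normal
measures on $\kappa$ is \emph{Mitchell increasing} if each term belongs to the
ultrapower by every later term.

\section{Magidor forcing}\label{magidor}

In this section we work in a model $W$ in which $\lambda<\kappa$ is regular and
$\tupof{U_\gamma}{\gamma<\lambda}$ is a Mitchell increasing sequence of normal
measures on $\kappa$. We use the original forcing of \cite{Magidor} (see also
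\cite{Fuchs}), writing the decided values of the generic sequence as singletons.

Magidor associates to the sequence certain sets $Z_\gamma\in U_\gamma$ of
cardinals above $\lambda$, and normal measures $U^{\gamma,\nu}_\beta$ on $\nu$
for $\beta<\gamma<\lambda$ and $\nu\in Z_\gamma$. The function
$\nu\mapsto U^{\gamma,\nu}_\beta$ represents $U_\beta$ in the ultrapower by
$U_\gamma$. A condition in $\Mbb$ is a sequence $p$ of sets
$p(\gamma)\subseteq Z_\gamma$, for $\gamma<\lambda$, such that:
\begin{itemize}
\item finitely many entries are singletons;
\item if $p(\gamma)=\{\nu\}$, then all later entries are disjoint from $\nu+1$;
\item an entry $p(\beta)$ which is not a singleton lies in
$U^{\gamma,\nu}_\beta$ if $p(\gamma)=\{\nu\}$ is the first singleton after it,
and lies in $U_\beta$ if no singleton follows it.
\end{itemize}
The order is entrywise inclusion.

\begin{theorem}[Magidor \cite{Magidor}]\label{magidorfacts}
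$\Mbb$ preserves cardinals and forces that $\kappa$ is a strong limit of
cofinality $\lambda$. It has the Prikry property: given a condition and a
sentence of the forcing language, some extension with no new singletons decides
the sentence.
\end{theorem}

A \emph{lower part} is an initial segment of a condition which is empty or ends
in a singleton. \emph{The} lower part of $p$ is its longest such segment.
For $\delta<\kappa$ let $L_\delta$ be the set of lower parts all of whose entries
are subsets of $\delta+1$, and note that $L_\delta\in V_\kappa$. Conditions with
the same lower part are compatible, so $\Mbb$ is $\kappa^+$-cc. Its size is at
most $2^\kappa$.

Suppose $t\in L_\delta$ and $\vec A=\tupof{A_\gamma}{\gamma<\lambda}$, where
$Z_\gamma\supseteq A_\gamma\in U_\gamma$. We write $[t,\vec A,\delta]$ for the
condition consisting of $t$ followed by the sets $A_\gamma\setminus(\delta+1)$
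for $\lh(t)\le\gamma<\lambda$.

\begin{lemma}[after Po\'or and Shelah \cite{PS}]\label{transfer}
Suppose every $U_\gamma$ is good, and let $G$ be $\Mbb$-generic over $W$.
There is $S\subseteq\kappa$ in $W[G]$ such that every subset of $\kappa^+$ in
$W[G]$ has the form $c^{-1}[S]$ for some $c:\kappa^+\to\kappa$ in $W$.
\end{lemma}

\begin{proof}
In $W$ there are $\kappa$ many pairs $(\delta,D)$ with $\delta<\kappa$ and
$D\subseteq L_\delta$, so we may use these pairs as the values of $c$. Let
\[
S=\setof{(\delta,D)}{[t,\vec Z,\delta]\in G\text{ for some }t\in D}.
\]

Let $X=\dot X^G\subseteq\kappa^+$, and work for the moment in $W$.
For $\xi<\kappa^+$ let $D^+_\xi$ be the set of lower parts of conditions forcing
$\xi\in\dot X$, and let $D^-_\xi$ be the corresponding set for
$\xi\notin\dot X$. These two sets are disjoint. For each $t$ in their union
$D_\xi$, pick a witnessing condition $p^\xi_t$. Let $A^\xi_\gamma$ be the set of
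$\nu\in Z_\gamma$ such that $\nu\in p^\xi_t(\gamma)$ whenever $\delta<\nu$,
$t\in D_\xi\cap L_\delta$ and $\lh(t)\le\gamma$. By completeness and normality
$A^\xi_\gamma\in U_\gamma$, and
\begin{equation}\label{diag}
[t,\vec A^\xi,\delta]\le p^\xi_t\qquad
\text{for all $\delta<\kappa$ and $t\in D_\xi\cap L_\delta$.}
\end{equation}

As the measures are good, the entries after the lower part of any condition can
be shrunk to obtain a condition $p$ with $p(\gamma)\subseteq^*A^\xi_\gamma$ for
all $\gamma$ and $\xi$. (The entries in the lower part are bounded already.)
Fix such a $p\in G$. In $W$ choose $\delta_\xi<\kappa$ with
$p(\gamma)\setminus\delta_\xi\subseteq A^\xi_\gamma$ for all $\gamma<\lambda$,
and set
\[
c(\xi)=(\delta_\xi,\ D^+_\xi\cap L_{\delta_\xi}).
\]

Fix $\xi$ and let $\delta=\delta_\xi$. Suppose that $t\in D_\xi\cap L_\delta$ and
$[t,\vec Z,\delta]\in G$. Any common extension of $p$ and $[t,\vec Z,\delta]$
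extends $[t,\vec A^\xi,\delta]$, so $p^\xi_t\in G$ by \eqref{diag}.
Thus $\xi\in X$ if and only if $t\in D^+_\xi$. It follows that $\xi\in X$ if and
only if $c(\xi)\in S$, provided that at least one such $t$ exists.

Existence is a density argument. Given $q\in\Mbb$, let $t_0$ be its longest
initial segment in $L_\delta$. Apply the Prikry property to $[t_0,\vec Z,\delta]$
and the sentence ``$\xi\in\dot X$'', and let $t\in D_\xi\cap L_\delta$ be the
lower part of the resulting condition. Replace $t_0$ by $t$ in $q$, and delete
the ordinals $\le\delta$ from all later entries. Each of those entries is a
singleton above $\delta$ or has measure one for a measure on a cardinal above
$\delta$. So we obtain a condition, and it extends both $q$ and
$[t,\vec Z,\delta]$.
\end{proof}

\section{The poset $\Qbb$ and its basic properties}\label{poset}

Until the end of \S\ref{lifting} we make the following assumptions on $V$.
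They are arranged in \S\ref{final}.

\begin{setting}\label{setting}
$\kappa$ is supercompact and remains so after any $\lk$-directed closed forcing,
and $2^\kappa=2^{\kappa^+}=\Theta$. There are distinct functions
$b_i:\kappa^+\to2$, for $i<\Theta$, such that the tree
$T=\setof{b_i\on\zeta}{i<\Theta,\ \zeta<\kappa^+}$ has size $\kappa^+$.
\end{setting}

Our vertex set is $\Omega=T\times\kappa$. The \emph{height} of
$x=(b_i\on\zeta,\nu)$ is $\hgt(x)=\zeta$. Let
\[
X_i=\setof{(b_i\on\zeta,\nu)}{\zeta<\kappa^+,\ \nu<\kappa}.
\]
Then $|\Omega|=\kappa^+$, each $X_i$ has $\kappa$ vertices of every height, and
$|X_i\cap X_{i'}|\le\kappa$ for $i\ne i'$.

The rest of this section applies in any cardinal-preserving $\lk$-closed
extension of $V$ in which $2^{\kappa^+}=\Theta$. There, let
$\tupof{c_i}{i<\Theta}$ list all colourings of $\kappa^+$, and put
\[
B_{i,\zeta}=\setof{\nu<\kappa}{c_i(\zeta,\nu)=1}.
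\]
Every $\kappa^+$-sequence of subsets of $\kappa$ is then
$\tupof{B_{i,\zeta}}{\zeta<\kappa^+}$ for some $i$.

\begin{definition}\label{defQ}
A condition in $\Qbb$ is a triple $q=(e,y,s)$ of sets of size less than $\kappa$
such that:
\begin{enumerate}
\item $e$ is a partial function from $\Omega\times\Omega$ to $\kappa$;
\item $y\subseteq\Theta\times\Omega$, with $y_i\subseteq X_i$ for all $i$, and
$s\subseteq\Theta\times\kappa$;
\item if $x,x'\in y_i$, then $e(x,x')$ is defined and equals
$c_i(\hgt(x),\hgt(x'))$.
\end{enumerate}
We let $(e',y',s')\le(e,y,s)$ if $e'\supseteq e$, $y'\supseteq y$,
$s'\supseteq s$ and
\begin{equation}\label{promise}
s'_i\setminus s_i\subseteq B_{i,\hgt(x)}\qquad\text{for all }(i,x)\in y.
\end{equation}
\end{definition}

So $y_i$ approximates a copy of $c_i$ inside $X_i$, and $s_i$ approximates a set
almost contained in every $B_{i,\zeta}$. Unions of conditions are taken
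componentwise.

\begin{lemma}\label{basic}
\begin{enumerate}
\item The union of a directed set of fewer than $\kappa$ conditions is a lower
bound for that set.
\item Let $(e^*,Y,A)$ be the union of a $\Qbb$-generic filter. Then $e^*$ is a
colouring of $\Omega$ into which every $c_i$ embeds, and
$A_i\subseteq^*B_{i,\zeta}$ for all $i<\Theta$ and $\zeta<\kappa^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), each instance of clause (3) or of \eqref{promise} for the union can be
checked in a single member of the directed set.

For (2), note that $e^*$ is total, since $e$ may be extended freely. Given
$(e,y,s)$, $i$ and $\zeta$, choose $x\in X_i$ of height $\zeta$ which occurs in no
pair in $\dom(e)$. We may add $x$ to $y_i$ and extend $e$ as clause (3) dictates.
So by density $Y_i$ contains a vertex $f_i(\zeta)$ of each height $\zeta$, and
$f_i$ embeds $c_i$ into $e^*$. If $(e,y,s)$ is in the generic filter and
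$f_i(\zeta)\in y_i$, then $A_i\setminus s_i\subseteq B_{i,\zeta}$ by
\eqref{promise}.
\end{proof}

For $u\subseteq\Theta$, $v\subseteq\Omega$ and $q=(e,y,s)$, let
\[
q\on(u,v)=\bigl(e\on(v\times v),\ y\cap(u\times v),\ s\cap(u\times\kappa)\bigr).
\]
We say that $q$ is \emph{based on} $(u,v)$ if $q=q\on(u,v)$.

\begin{lemma}\label{amalgam}
Let $q^0$ and $q^1$ be conditions based on $(u_0,v_0)$ and $(u_1,v_1)$, and put
$u=u_0\cap u_1$ and $v=v_0\cap v_1$. Suppose that $q^0\on(u,v)=q^1\on(u,v)$, and
that each vertex of $v_0\setminus v$ lies in $X_i$ for at most one $i\in u$.
Then $q^0$ and $q^1$ are compatible.
\end{lemma}

\begin{proof}
Write $q^l=(e^l,y^l,s^l)$ and let $(e,y,s)$ be the union of the two conditions.
Since $e^0$ and $e^1$ agree on $v\times v$, $e$ is a function.

Clause (3) needs attention only for pairs $(x,x')$ and $(x',x)$ with
$x\in y^0_i\setminus y^1_i$ and $x'\in y^1_i\setminus y^0_i$. In this case
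$i\in u$. As $y^0$ and $y^1$ agree on $u\times v$, we have $x\in v_0\setminus v$
and $x'\in v_1\setminus v$. So $e$ is undefined at both pairs, and $i$ is the only
element of $u$ with $x\in X_i$. We can therefore extend $e$ to all such pairs as
clause (3) dictates, with no conflict.

The resulting condition extends both $q^l$. Indeed, if $y^l_i\ne\emptyset$ then
$i\in u_l$, so $s^{1-l}_i$ is either equal to $s^l_i$ or empty. Hence
$s_i=s^l_i$, and \eqref{promise} holds.
\end{proof}

\section{The iteration and its chain condition}\label{iteration}

Let $\Pbb=\Pbb_{\kappa^{++}}$ be the iteration with supports of size less than
$\kappa$ in which $\dot\Qbb_\alpha$ names the poset $\Qbb$, defined from a list of
all the colourings of $\kappa^+$ in the extension by $\Pbb_\alpha$. The next
proposition shows inductively that such a list, of length $\Theta$, exists at
every stage.

\begin{proposition}\label{cc}
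For $\alpha\le\kappa^{++}$, the poset $\Pbb_\alpha$ is $\lk$-directed closed and
$\kappa^+$-cc, and forces $2^\kappa=2^{\kappa^+}=\Theta$.
\end{proposition}

\begin{proof}
Directed closure follows from Lemma \ref{basic}(1) and the choice of supports.
In particular, the conditions of each iterand belong to $V$.

Call $p\in\Pbb_\alpha$ \emph{determined} if $p\on\beta$ decides the value of
$p(\beta)$ for every $\beta\in\supp(p)$. In that case we identify $p(\beta)$ with
this value. The determined conditions are dense. Given $p_0$, use closure to
choose $p_{n+1}\le p_n$ such that $p_{n+1}\on\beta$ decides $p_n(\beta)$ for all
$\beta\in\supp(p_n)$. For $\beta\in\bigcup_n\supp(p_n)$, let $p(\beta)$ name the
union of the values so decided. By induction on $\beta$ and Lemma
\ref{basic}(1), $p\on\beta$ is a condition below every $p_n\on\beta$.
So $p$ is a determined extension of $p_0$.

Now let $p_\xi$, for $\xi<\kappa^+$, be determined. Choose
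$u_\xi\subseteq\Theta$ and $v_\xi\subseteq\Omega$ of size less than $\kappa$ such
that every $p_\xi(\beta)$ is based on $(u_\xi,v_\xi)$. Since
$\kappa^{<\kappa}=\kappa$, we may thin out, keeping $\kappa^+$ many indices, so as
to arrange the following in turn.
\begin{itemize}
\item The sets $\supp(p_\xi)$, $u_\xi$ and $v_\xi$ form $\Delta$-systems, with
roots $z$, $u$ and $v$.
\item Each $v_\xi\setminus v$ misses
$\bigcup\setof{X_i\cap X_{i'}}{i,i'\in u,\ i\ne i'}$. This is possible because
that set has size at most $\kappa$ and the sets $v_\xi\setminus v$ are disjoint.
\item The sequence $\tupof{p_\xi(\beta)\on(u,v)}{\beta\in z}$, for which there are
at most $\kappa$ possibilities, does not depend on $\xi$.
\end{itemize}
Take two of the remaining indices $\xi\ne\xi'$. For $\beta\in z$, Lemma
\ref{amalgam} shows that every common extension of $p_\xi\on\beta$ and
$p_{\xi'}\on\beta$ forces $p_\xi(\beta)$ and $p_{\xi'}(\beta)$ to be compatible.
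For $\beta\notin z$ one of the two is trivial. So we can build a common extension
of $p_\xi$ and $p_{\xi'}$ by recursion on $\beta$, with support
$\supp(p_\xi)\cup\supp(p_{\xi'})$. This proves the chain condition.

There are at most $\Theta^{<\kappa}=\Theta$ determined conditions, and hence at
most $\Theta^{\kappa^+}=\Theta$ nice names for subsets of $\kappa^+$ built from
them. As $2^\kappa=\Theta$ in $V$, the last assertion follows.
\end{proof}

Let $H$ be $\Pbb$-generic over $V$ and let $W=V[H]$. We write $H_\alpha$ and
$H(\alpha)$ for the induced filters on $\Pbb_\alpha$ and $\Qbb_\alpha$, and
$B^\alpha_{i,\zeta}$, $A^\alpha_i$ and $e^*_\alpha$ for the objects of
\S\ref{poset} at stage $\alpha$. By the chain condition, and since supports are
bounded in $\kappa^{++}$, every subset of $\kappa^+$ in $W$ lies in $V[H_\alpha]$
for some $\alpha<\kappa^{++}$. Together with Lemma \ref{basic}(2) this gives the
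following.

\begin{lemma}\label{catch}
In $W$, every colouring of $\kappa^+$ embeds into some $e^*_\alpha$, and every
$\kappa^+$-sequence of subsets of $\kappa$ equals
$\tupof{B^\alpha_{i,\zeta}}{\zeta<\kappa^+}$ for some $\alpha<\kappa^{++}$ and
$i<\Theta$. \qed
\end{lemma}

\section{Good measures in the extension}\label{lifting}

By Setting \ref{setting}, $\kappa$ is supercompact in $W$. Working there, let
$\chi=|V_{\kappa+\omega}|>\Theta$, and let $j:W\to N$ be a $\chi$-supercompactness
ultrapower embedding with critical point $\kappa$ and $j(\kappa)>\chi$.
Let $M=\bigcup_\rho j(V_\rho^V)$. Then $j$ restricts to an elementary embedding
from $V$ to $M$, and $N=M[j(H)]$ is a $j(\Pbb)$-generic extension of $M$.

Any $\chi$-sequence of elements of $M$ which lies in $W$ lies in $N$. It therefore
lies in $M$, because $j(\Pbb)$ is ${<}j(\kappa)$-closed there. Consequently
$j(\Pbb)$ is ${<}\chi^+$-closed in $W$.

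\begin{lemma}\label{master}
In some extension of $W$ by $j(\Pbb)$ there is an elementary embedding
$k:W\to N'$, with critical point $\kappa$, such that $W$ and $N'$ have the same
$V_{\kappa+\omega}$ and
\[
U=\setof{B\in\mathcal P(\kappa)^W}{\kappa\in k(B)}
\]
belongs to $W$ and is a good measure there.
\end{lemma}

\begin{proof}
We define a master condition $r\in j(\Pbb)$ with support $j[\kappa^{++}]$.
For $\alpha<\kappa^{++}$ let $m_\alpha$ be the union of the triples $j(q)$ with
$q\in H(\alpha)$. Let $r(j(\alpha))$ be a $j(\Pbb_\alpha)$-name for the result of
adding to the third component of $m_\alpha$ the set
\begin{equation}\label{extra}
\setof{(j(i),\kappa)}{i<\Theta\text{ and }
\kappa\in j(\dot B^\alpha_{i,\zeta})\text{ for all }\zeta<\kappa^+}.
\end{equation}
The parameters of this definition are sequences of at most $\Theta$ elements of
$M$, so it can be carried out in $M$.

We check by induction on $\alpha\le\kappa^{++}$ that $r\on j(\alpha)$ is a
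condition below $j(p\on\alpha)$ for all $p\in H$. Limit steps are immediate, as
$\supp(j(p))=j[\supp(p)]$ and $\kappa^{++}<j(\kappa)$. Suppose the claim holds at
$\alpha<\kappa^{++}$. Then $r\on j(\alpha)$ forces that $j\on V$ lifts to
$V[H_\alpha]$, and hence that $j[H(\alpha)]$ is a directed subset of
$j(\dot\Qbb_\alpha)$. This set has size less than $j(\kappa)$, so $m_\alpha$ is
forced to be a lower bound for it, by Lemma \ref{basic}(1). After adding the pairs
\eqref{extra} we still have a condition, and it still extends $j(q)$ for each
$q=(e,y,s)\in H(\alpha)$. Indeed $j(y)=j[y]$, so \eqref{promise} asks only that
new elements of the $j(i)$-th section lie in certain of the sets
$j(\dot B^\alpha_{i,\zeta})$ with $\zeta<\kappa^+$. This proves the claim at
$\alpha+1$.

Let $K$ be $j(\Pbb)$-generic over $W$ with $r\in K$. Then $j[H]\subseteq K$, so
$j\on V$ lifts to $k:W\to N'=M[K]$. By the closure of $N$ and of $j(\Pbb)$, the
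models $W$, $N$, $M$ and $N'$ have the same $V_{\kappa+\omega}$. Since
$2^\kappa\le\chi$ and $j(\Pbb)$ is ${<}\chi^+$-closed in $W$, we have $U\in W$.
So $U$ is a normal measure in $W$.

Consider a $\kappa^+$-sequence in $W$ of members of $U$. By Lemma \ref{catch} it
is $\tupof{B^\alpha_{i,\zeta}}{\zeta<\kappa^+}$ for some $\alpha$ and $i$.
For every $\zeta$ we have
$\kappa\in k(B^\alpha_{i,\zeta})=j(\dot B^\alpha_{i,\zeta})^K$, so $(j(i),\kappa)$
is one of the pairs \eqref{extra}. As $r\in K$, this gives
$\kappa\in k(A^\alpha_i)$, that is, $A^\alpha_i\in U$. By Lemma \ref{basic}(2),
$A^\alpha_i\subseteq^*B^\alpha_{i,\zeta}$ for all $\zeta$. Thus $U$ is good.
\end{proof}

\begin{proposition}\label{measures}
In $W$, for every $\lambda<\kappa$ there is a Mitchell increasing
$\lambda$-sequence of good measures on $\kappa$.
\end{proposition}

\begin{proof}
Say that $\mathcal X\subseteq\mathcal P(\nu)$ is \emph{captured at $\nu$} if there
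are a good measure $U'$ on $\nu$ and a function $f:\nu\to V_\nu$ with
\[
\mathcal X=\bigl\{B\subseteq\nu \bigm|
\setof{\rho<\nu}{B\cap\rho\in f(\rho)}\in U'\bigr\}.
\]
This property depends only on $V_{\nu+\omega}$. By \L o\'s's theorem it implies
that $\mathcal X=[f]_{U'}\cap\mathcal P(\nu)$ lies in the ultrapower by $U'$.

We claim that in $W$ every subset of $\mathcal P(\kappa)$ is captured at $\kappa$.
In $W$ choose $f(\nu)\subseteq\mathcal P(\nu)$ for $\nu<\kappa$, taking a set not
captured at $\nu$ whenever there is one. Let $k$, $N'$ and $U$ be as in Lemma
\ref{master}, and let $\mathcal X=k(f)(\kappa)$. For $B\subseteq\kappa$ we have
$B=k(B)\cap\kappa$, so
\[
B\in\mathcal X\iff\setof{\nu<\kappa}{B\cap\nu\in f(\nu)}\in U.
\]
Thus $\mathcal X$ is captured at $\kappa$ in $W$, and so also in $N'$.
By elementarity and the choice of $f$, every subset of $\mathcal P(\kappa)$ is
captured at $\kappa$ in $N'$, and so also in $W$.

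Now choose good measures $U_\gamma$ by recursion on $\gamma<\lambda$, so that the
ultrapower by $U_\gamma$ contains a subset of $\mathcal P(\kappa)$ coding
$\tupof{U_\beta}{\beta<\gamma}$.
\end{proof}

\section{Proof that there is a small universal family}\label{final}

\begin{theorem}[\cite{CDMMS}]\label{main}
In a ground model of GCH, let $\kappa$ be supercompact, let $\lambda<\kappa$ be
regular, and let $\Theta\ge\kappa^{+3}$ be a cardinal of cofinality at least
$\kappa^{++}$. Then some forcing extension preserves all cardinals $\ge\kappa$
and cofinally many below $\kappa$, and satisfies the following: $\kappa$ is a
strong limit of cofinality $\lambda$, $2^\kappa=2^{\kappa^+}=\Theta$, and some
family of $\kappa^{++}$ graphs on $\kappa^+$ is universal.
\end{theorem}

\begin{proof}
We first arrange Setting \ref{setting}. By Laver's theorem \cite{Laver}, a
$\kappa$-cc poset of size $\kappa$ makes the supercompactness of $\kappa$
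indestructible by $\lk$-directed closed forcing. After this forcing we still have
$2^\kappa=\kappa^+$ and $\Theta^{\kappa^+}=\Theta$. We begin the Laver iteration
above $\lambda$, so that $\lambda$ stays regular.

Next force with $\Add(\kappa^+,\Theta)$, and let the $b_i$ be the generic
functions. Their proper initial segments lie in the previous model, so
$|T|=\kappa^+$. Then force with $\Add(\kappa,\Theta)$. Both Cohen posets preserve
cardinals and are $\lk$-directed closed, and together they give
$2^\kappa=2^{\kappa^+}=\Theta$. The resulting model $V$ satisfies Setting
\ref{setting}.

Let $W=V[H]$ be as in \S\ref{iteration}. Define $\Mbb$ in $W$ from a sequence
given by Proposition \ref{measures}, and let $G$ be $\Mbb$-generic over $W$.
By Proposition \ref{cc} and Theorem \ref{magidorfacts}, all cardinals $\ge\kappa$
are preserved in $W[G]$, and there $\kappa$ is a strong limit of cofinality
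$\lambda$. In particular cofinally many cardinals below $\kappa$ are preserved.
As $\Mbb$ is $\kappa^+$-cc and has size at most $\Theta$, we still have
$2^\kappa=2^{\kappa^+}=\Theta$.

Let $S$ be given by Lemma \ref{transfer}. For $\alpha<\kappa^{++}$ let
$\mathcal G_\alpha$ be the graph on $\Omega$ in which distinct vertices $x$ and
$x'$ are adjacent when $e^*_\alpha(x,x')$ and $e^*_\alpha(x',x)$ both lie in $S$.

Let $E\subseteq\kappa^+\times\kappa^+$ be the edge relation of a graph in $W[G]$.
By Lemma \ref{transfer} and a pairing function, $E=c^{-1}[S]$ for some colouring
$c\in W$ of $\kappa^+$. By Lemma \ref{catch} there is an embedding $f$ of $c$ into
some $e^*_\alpha$. Then
\[
\zeta\mathrel{E}\zeta'\iff c(\zeta,\zeta')\in S
\iff e^*_\alpha(f(\zeta),f(\zeta'))\in S.
\]
Since $E$ is symmetric, $f$ is an isomorphism of $(\kappa^+,E)$ with an induced
subgraph of $\mathcal G_\alpha$. As $|\Omega|=\kappa^+$, the graphs
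$\mathcal G_\alpha$, for $\alpha<\kappa^{++}$, give the required family.
\end{proof}

\end{document}
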